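\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Cyl}{\mathcal C}
\DeclareMathOperator{\Capa}{Cap}

\begin{document}

\title[Fine properties of BV functions on Wiener space]{A boxing inequality and fine properties of \\ BV functions on Wiener space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On any abstract Wiener space, we describe a function $u$ of bounded variation at every point outside a set of zero $(1,1)$-capacity. As $t\to0$, the law of $u$ under the Mehler kernel converges either to a point mass or to the average of two point masses. If $u\in W^{1,1}$, then quasi-every point is a Lebesgue point. These are infinite-dimensional versions of the theorems of Federer--Vol'pert and Federer--Ziemer. The proofs rest on a boxing inequality and a capacitary weak type inequality whose constants do not depend on the dimension.
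\end{abstract}

\maketitle

\section{Introduction and results}

Let $\gamma$ be a nondegenerate centered Gaussian measure on a separable Banach space $X$, and let $(H,|\cdot|)$ be its Cameron--Martin space. We write $\Cyl$ for the functions $F(\ell_1,\dots,\ell_n)$ with $\ell_i\in X^*$ and $F\in C_b^\infty(\R^n)$, and $\nabla$ for the gradient along $H$. The Sobolev space $W^{1,p}$ is the completion of $\Cyl$ under $\|f\|_{1,p}=\|f\|_p+\|\nabla f\|_p$, the norms being taken with respect to $\gamma$. The variation of $u\in L^1(\gamma)$ is
$$
V(u)=\inf\Bigl\{\liminf_{n\to\infty}\|\nabla f_n\|_1 : f_n\in\Cyl,\ f_n\to u \text{ in } L^1(\gamma)\Bigr\}.
$$
If $V(u)<\infty$, we write $u\in BV$ and $\|u\|_{BV}=\|u\|_1+V(u)$. The derivative $Du$ is then an $H$-valued measure with $|Du|(X)=V(u)$ \cite{FH,AMMP}. The perimeter of a Borel set $E$ is $P(E)=V(\one_E)$.

The exceptional sets adapted to these spaces are the null sets of the capacity
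$$
\Capa(A)=\inf\{\|f\|_{1,1}: f\ge1 \text{ a.e.\ on an open set containing } A\}.
$$
A property holds quasi-everywhere (q.e.) if it fails only on a set of capacity zero. In $\R^n$ these are the $\mathcal H^{n-1}$-null sets \cite{Fleming,FZ}.

Two classical theorems describe functions on $\R^n$ up to such sets. By the theorem of Federer and Ziemer \cite{FZ}, a $W^{1,1}$ function has Lebesgue points q.e. By the theorem of Federer and Vol'pert (see \cite{Volpert} and \cite[Theorem 3.78]{AFP}), quasi-every point is a Lebesgue point or a jump point of a given $BV$ function. Underlying this theory is Gustin's boxing inequality \cite{Gustin}, which covers a set by balls of total cost $\sum r_i^{n-1}$ at most a dimensional constant times its perimeter. The boxing inequality and the Lebesgue point theorem extend to doubling spaces with a Poincar\'e inequality \cite{KKST}. All these arguments use covering lemmas whose constants degenerate with the dimension.

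In infinite dimensions, even the density theorem for balls can fail \cite{Preiss}. Averages over balls are therefore replaced by the Ornstein--Uhlenbeck semigroup and its resolvent,
$$
T_tf(x)=\int_X f\bigl(e^{-t}x+\sqrt{1-e^{-2t}}\,y\bigr)\,d\gamma(y),\qquad
R_tf(x)=\frac1t\int_0^\infty e^{-s/t}\,T_sf(x)\,ds .
$$
Throughout, functions are Borel and these formulas are understood at every point $x$. Both operators average at the length scale $\sqrt t$.

The problem of extending the fine theory of $BV$ functions to Wiener space is formulated in the introduction of \cite{AF}; see also the surveys \cite{AMP10,MNP}. Hino \cite{Hino} and Ambrosio, Miranda and Pallara \cite{AMP10} represented the perimeter by means of finite-dimensional sections, and a jump set and approximate limits were introduced in \cite{AMP15}. Concerning the semigroup, Ambrosio and Figalli \cite{AF} proved that
\begin{equation}\label{eq:AF}
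\lim_{t\to0}\int_X\bigl|T_t\one_E-\tfrac12\bigr|^2\,d|D\one_E|=0\qquad\text{whenever } P(E)<\infty,
\end{equation}
and Ambrosio, Figalli and Runa \cite{AFR} showed that $E$ blows up to half-spaces in a similar integral sense. These two results give pointwise limits only along a sequence of times depending on $E$, and only almost everywhere for $|D\one_E|$.

For $W^{1,p}$ with $p>1$, quasi-everywhere convergence follows from Stein's maximal inequality and the bound $|\nabla T_tf|\le T_t|\nabla f|$. That argument breaks down at $p=1$, since the maximal operator is not bounded on $L^1$. To our knowledge, no version of the boxing inequality, or of the two classical theorems with respect to $\Capa$, has been established on Wiener space.

\subsection{Main results}
The letter $C$ denotes universal constants. In particular, they do not depend on $X$ or on its dimension.

\begin{theorem}\label{thm:BV}
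Let $u\in BV$. There are a Borel set $N$ with $\Capa(N)=0$ and real-valued Borel functions $u^-\le u^+$ on $X\setminus N$ with the following properties.
\begin{enumerate}
\item For every $x\notin N$ and every bounded continuous $F:\R\to\R$,
$$
\lim_{t\to0}T_t(F\circ u)(x)=\tfrac12F(u^-(x))+\tfrac12F(u^+(x)).
$$
\item With $R_t$ in place of $T_t$, the same holds for every continuous $F$ of at most linear growth.
\item For every Borel set $A$ and every $\lambda>0$,
$$
\Capa\bigl(\{x\in A\setminus N: u^+(x)-u^-(x)>\lambda\}\bigr)\le \frac{C}{\lambda}\,|Du|(A).
$$
\end{enumerate}
\end{theorem}

Thus $u$ has a precise representative $\frac12(u^++u^-)$ and a jump set $\{u^-<u^+\}$, both defined q.e.\ and without any choice of coordinates or of a sequence of times. Sobolev functions do not jump.

\begin{theorem}\label{thm:Sobolev}
Let $u\in W^{1,1}$. Then $u^+=u^-=:\tilde u$ q.e., $\tilde u=u$ a.e., and
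$$
\lim_{t\to0}R_t\bigl(|u-\tilde u(x)|\bigr)(x)=0\qquad\text{for quasi-every } x.
$$
Moreover, there are open sets of arbitrarily small capacity on whose complements $\tilde u$ is continuous.
\end{theorem}

The class of exceptional sets is optimal. If $\Capa(A)=0$, then a sum of test functions for $A$ gives $u:X\to[0,\infty]$ in $W^{1,1}$ which tends to $\infty$ at every point of $A$. Sets of capacity zero are also null for the codimension-one Hausdorff measure of Feyel and de La Pradelle \cite{FdLP}, by Lemma \ref{lma:slices} below.

Both theorems depend on the following inequalities. From now on we put
$$
t_k=4^{-k},\qquad Mu=\sup_{0<t\le1}R_t|u|.
$$

\begin{theorem}\label{thm:boxing}
Let $u\in BV$, and let $E$ be a Borel set of finite perimeter.
\begin{enumerate}
\item There are lower semicontinuous functions $g_k\ge0$ in $W^{1,1}$ such that
$$
|u|\le\sum_{k=0}^\infty R_{t_k}g_k\ \text{ a.e.},\qquad \sum_{k=0}^\infty\bigl(2^k\|g_k\|_1+\|\nabla g_k\|_1\bigr)\le C\|u\|_{BV}.
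$$
\item For every $\lambda>0$ one has $\Capa(\{Mu>\lambda\})\le C\lambda^{-1}\|u\|_{BV}$.
\item For every $\lambda\in(0,1)$ one has $\Capa(\{\sup_{0<t\le1}T_t\one_E>\lambda\})\le C\lambda^{-3}\|\one_E\|_{BV}$.
\end{enumerate}
\end{theorem}

Part (1) is the boxing inequality. The function $R_{t_k}g_k$ plays the role of a family of balls of radius $2^{-k}$, and $2^k\|g_k\|_1$, which is volume divided by radius, is their cost. For sets, Theorem \ref{thm:BV} takes the following form, where $E^\theta=\{x:\lim_{t\to0}T_t\one_E(x)=\theta\}$.

\begin{corollary}\label{cor:sets}
If $P(E)<\infty$, then quasi-every point belongs to $E^0\cup E^{1/2}\cup E^1$. The measure $|D\one_E|$ is concentrated on $E^{1/2}$, and on Borel subsets of $E^{1/2}$ it has the same null sets as $\Capa$.
\end{corollary}

Our results concern the values of $u$ near a point; we do not discuss the rectifiability of the jump set. For unbounded $u$ we prove that $R_tu$ converges q.e., and we do not claim the same for $T_tu$.

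\subsection{Outline and proof approach}
Section \ref{sec:single} contains capacity bounds at one scale. In Section \ref{sec:boxing} we prove Theorem \ref{thm:boxing} without a covering lemma. We remove the dense part of a set scale by scale, and the Gaussian shift inequality makes each cut so cheap that the total cost can be absorbed. Cutting off pieces at a small cost in perimeter is a familiar device in the theory of currents, see \cite{Wenger}.

In Section \ref{sec:density} we show that $T_t\one_E$ evolves, at quasi-every point, like the corresponding function of a half-space. This uses a monotone quantity built from the Gaussian isoperimetric function, in the spirit of Bakry and Ledoux \cite{BL}. The remaining statements are proved in Section \ref{sec:main}.

\section{Capacity estimates at a single scale}\label{sec:single}

\subsection{Preliminaries}
A function $f$ is $H$-Lipschitz with constant $L$ if $|f(x+h)-f(x)|\le L|h|$ for all $x\in X$ and $h\in H$. A bounded Borel function with this property belongs to $W^{1,2}$ and satisfies $|\nabla f|\le L$ a.e.\ \cite[Chapter 5]{Bogachev}. Lipschitz functions on $X$ are $H$-Lipschitz. The capacity is countably subadditive, and $\gamma\le\Capa$ on Borel sets.

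We use the following facts from \cite{FH,AMMP}. The variation is lower semicontinuous in $L^1(\gamma)$, it equals $\|\nabla u\|_1$ on $W^{1,1}$, and it satisfies $V(|u|)\le V(u)$ and the coarea formula
$$
V(u)=\int_\R P(\{u>s\})\,ds .
$$
We call $f_n\in\Cyl$ a recovery sequence for $u\in BV$ if $f_n\to u$ in $L^1(\gamma)$ and $\|\nabla f_n\|_1\to V(u)$. For such a sequence,
\begin{equation}\label{eq:weak}
\int\chi\,|\nabla f_n|\,d\gamma\to\int\chi\,d|Du|\qquad\text{for all }\chi\in C_b(X).
\end{equation}
If $u=\one_E$, a smooth truncation allows us to assume that each $f_n$ takes values in a compact subset of $(0,1)$.

Let $\Phi$ be the standard normal distribution function, $\varphi=\Phi'$, and $I=\varphi\circ\Phi^{-1}$. The next lemma collects known properties of the semigroup.

\begin{lemma}\label{lma:semigroup}
Let $t>0$.
\begin{enumerate}
\item For Borel $f:X\to[0,1]$, $x\in X$ and $h\in H$,
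$$
\Phi^{-1}(T_tf(x+h))\le\Phi^{-1}(T_tf(x))+|h|/\sqrt{2t}.
$$
In particular, $T_tf$ is $H$-Lipschitz with constant $1/(2\sqrt t)$.
\item For $f\in\Cyl$ with values in $[0,1]$,
$$
\int I(T_tf)\,d\gamma\le\int I(f)\,d\gamma+\sqrt{2t}\,\|\nabla f\|_1.
$$
\item For $u\in BV$ one has $\|T_tu-u\|_1\le\sqrt{2t}\,V(u)$.
\item For $f\in L^2(\gamma)$ one has $\|\sup_{s\in\mathbb Q_+}|T_sf|\,\|_2\le C\|f\|_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $g(y)=f(e^{-t}x+\sqrt{1-e^{-2t}}\,y)$ and $\kappa=(e^{2t}-1)^{-1/2}\le(2t)^{-1/2}$, so that $T_tf(x+h)=\int g(y+\kappa h)\,d\gamma(y)$. By the Cameron--Martin formula and the Neyman--Pearson lemma, this integral is at most $\Phi(\Phi^{-1}(\int g\,d\gamma)+\kappa|h|)$. This is the shift inequality of Kuelbs and Li \cite{KL}, and it gives (1).

Bobkov's form of the Gaussian isoperimetric inequality \cite{Bobkov} implies $I(\int g\,d\gamma)\le\int(I(g)+|\nabla g|)\,d\gamma$. Integration in $x$ gives (2). Part (3) follows from Ledoux's estimate $\|T_tf-f\|_1\le\sqrt{2/\pi}\,\arccos(e^{-t})\|\nabla f\|_1$ \cite{Ledoux} and $\arccos(e^{-t})\le\sqrt{2t}$. Part (4) is Stein's maximal theorem \cite[Chapter III]{Stein}.
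\end{proof}

On nonnegative Borel functions the semigroup law holds at every point. Hence, pointwise,
\begin{equation}\label{eq:res}
T_sR_t\le e^{s/t}R_t,\qquad R_s\le\frac ts\,R_t\quad(s\le t),\qquad R_sR_t\le\frac43\,R_t\quad(s\le t/4).
\end{equation}
The first two inequalities are immediate from the definition, and the third follows by integrating the first. If $f\ge0$ is lower semicontinuous, then Fatou's lemma shows that $T_tf(x)$ is lower semicontinuous in $(t,x)$, and that $R_tf$ is lower semicontinuous. Finally, $T_t$ and $R_t$ preserve $\gamma$-integrals and are contractions of $W^{1,1}$.

\subsection{Capacity bounds}

\begin{lemma}\label{lma:cap}
Let $\lambda>0$ and $k\ge0$.
\begin{enumerate}
\item If $m:X\to[0,1]$ is lower semicontinuous and $H$-Lipschitz with constant $L\ge1$, then $\Capa(\{m>\lambda\})\le4L\lambda^{-3}\|m\|_2^2$.
\item If $f:X\to[0,1]$ is Borel, then
$$
\Capa\Bigl(\Bigl\{\sup_{t_{k+1}\le t\le t_k}T_tf>\lambda\Bigr\}\Bigr)\le C\,2^k\lambda^{-3}\|f\|_1 .
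$$
\item If $g:X\to[0,\infty]$ is Borel and $0<t\le1$, then $\Capa(\{R_tg>\lambda\})\le3\|g\|_1/(\lambda\sqrt t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the set $\{m>\lambda\}$ is open, and we use the test function $m^3/\lambda^3$.

In (2) and (3) we may assume that $f$ and $g$ are lower semicontinuous. Indeed, by outer regularity of $\gamma$ they have lower semicontinuous majorants with almost the same integral. The supremum $m$ in (2) is then lower semicontinuous, and it is unchanged if $t$ is restricted to the rationals. By Lemma \ref{lma:semigroup}, it is $H$-Lipschitz with constant $2^k$ and satisfies $\|m\|_2^2\le C\|f\|_1$. Now (1) applies.

For (3) we may assume that $\lambda=1$ and $\|g\|_1<\infty$. The function $v_n=R_t(g\wedge n)$ solves
$$
\int v_n\psi\,d\gamma+t\int\langle\nabla v_n,\nabla\psi\rangle\,d\gamma=\int(g\wedge n)\psi\,d\gamma,\qquad\psi\in W^{1,2}.
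$$
The choice $\psi=v_n\wedge1$ gives $t\|\nabla(v_n\wedge1)\|_2^2\le\|g\|_1$. Letting $n\to\infty$, we find that $w=(R_tg)\wedge1$ lies in $W^{1,2}$ and obeys the same bound. Since also $\|w\|_2^2\le\|g\|_1$, we obtain $\|w^2\|_{1,1}\le(1+2/\sqrt t)\|g\|_1$. As $w^2=1$ on the open set $\{R_tg>1\}$, this proves (3).
\end{proof}

In particular, if $g=0$ a.e., then outside one set of capacity zero we have $T_t|g|=R_t|g|=0$ for all $t\in(0,1]$. Our results therefore do not depend on the choice of Borel representatives.

The last lemma of this section is needed only for Corollary \ref{cor:sets} and for the comparison with \cite{FdLP}. Let $G\subset H$ be an $m$-dimensional subspace spanned by vectors which represent elements of $X^*$. Write $X=G\oplus Y$ and $\gamma=\gamma_G\otimes\gamma_Y$, and put $A_y=\{z\in G:z+y\in A\}$.

\begin{lemma}\label{lma:slices}
Let $A$ be a Borel set with $\Capa(A)=0$. Then $\mathcal H^{m-1}(A_y)=0$ for $\gamma_Y$-a.e.\ $y$, and $|Du|(A)=0$ for every $u\in BV$.
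\end{lemma}

\begin{proof}
Choose $f_n\ge1$ a.e.\ on open sets $U_n\supset A$, with $\sum\|f_n\|_{1,1}<\infty$. For a.e.\ $y$, Fubini's theorem shows that $f_n(\cdot+y)\to0$ in $W^{1,1}_{\rm loc}(G)$ and that $f_n(\cdot+y)\ge1$ a.e.\ on $(U_n)_y$. Thus $A_y$ has zero Euclidean $1$-capacity, so it is $\mathcal H^{m-1}$-null \cite{Fleming,FZ}. For $m=1$ this means that $A_y$ is empty.

If $G=\R h$ with $|h|=1$, the measure $|\langle Du,h\rangle|$ is the $\gamma_Y$-integral of the variation measures of the one-dimensional sections of $u$ \cite{AMMP}. It therefore vanishes on $A$. Such vectors $h$ are dense in the unit sphere of $H$, so $|Du|(A)=0$.
\end{proof}

\section{The boxing inequality}\label{sec:boxing}

We work with the time averages
$$
B_t=\frac1t\int_0^tT_s\,ds\le eR_t,\qquad A_t=T_tB_t=B_tT_t=\frac1t\int_t^{2t}T_s\,ds,
$$
and with the constant $\varepsilon=\Phi(-32)$. The following proposition is the central step.

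\begin{proposition}\label{prop:erosion}
Let $E$ be a Borel set of finite perimeter. There are Borel sets $E=F_0\supset F_1\supset\cdots$ such that
$$
A_{t_k}\one_{F_k}\ge\varepsilon\ \text{ on } F_k\setminus F_{k+1},\qquad\sum_{k=0}^\infty2^k\gamma(F_k)\le16\,\|\one_E\|_{BV}.
$$
\end{proposition}

\begin{proof}
\textit{Step 1: one cut.} Suppose that $F_k$ has been constructed and has finite perimeter. Define
$$
\eta=\min\Bigl\{1,\max\Bigl\{0,\,1+\tfrac1{32}\Phi^{-1}(A_{t_k}\one_{F_k})\Bigr\}\Bigr\}.
$$
By Lemma \ref{lma:semigroup}(1), applied to $f=B_{t_k}\one_{F_k}$, the function $\eta$ is $H$-Lipschitz with constant $2^k/32$. For a recovery sequence $f_n$ of $\one_{F_k}$, the product rule gives
$$
\|\nabla(f_n\eta)\|_1+\|\nabla(f_n(1-\eta))\|_1\le\|\nabla f_n\|_1+\frac{2^k}{16}\|f_n\|_1 .
$$
By lower semicontinuity and the coarea formula,
$$
\int_0^1\Bigl(P(F_k\cap\{\eta>s\})+P(F_k\cap\{\eta<s\})\Bigr)\,ds\le P(F_k)+\frac{2^k}{16}\gamma(F_k).
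$$
The set $\{\eta=s\}$ is null for all but countably many $s$. We can therefore choose $s\in(0,1)$ such that $D_k=F_k\cap\{\eta>s\}$ and $F_{k+1}=F_k\setminus D_k$ satisfy
\begin{equation}\label{eq:cut}
P(D_k)+P(F_{k+1})\le P(F_k)+\frac{2^k}{16}\gamma(F_k).
\end{equation}
On $D_k$ we have $\eta>0$, hence $A_{t_k}\one_{F_k}>\varepsilon$. On $F_{k+1}$ we have $\eta<1$, hence $A_{t_k}\one_{F_k}<\frac12$.

\smallskip
\textit{Step 2: what remains is thin.} Let $G\subset F_{k+1}$ be a Borel set of finite perimeter. Then $A_{t_k}\one_G\le\frac12$ on $G$. Since $A_{t_k}$ preserves integrals, Lemma \ref{lma:semigroup}(3) yields
$$
\tfrac12\gamma(G)\le\int_G(1-A_{t_k}\one_G)\,d\gamma=\tfrac12\|\one_G-A_{t_k}\one_G\|_1\le2^{-k}P(G).
$$
In other words,
\begin{equation}\label{eq:thin}
2^j\gamma(G)\le4P(G)\qquad\text{for } G\subset F_j,\ j\ge1 .
\end{equation}

\smallskip
\textit{Step 3: absorption.} Fix $K\ge1$ and put $S_K=\sum_{k=0}^K2^k\gamma(F_k)<\infty$. Summing \eqref{eq:cut} over $k<K$ gives
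$$
\sum_{j<K}P(D_j)+P(F_K)\le P(E)+\frac{S_K}{16}.
$$
Each $F_k$ with $k\le K$ is the disjoint union of $D_k,\dots,D_{K-1}$ and $F_K$. Together with \eqref{eq:thin}, this shows that
\begin{align*}
S_K&\le2\sum_{j<K}2^j\gamma(D_j)+2\cdot2^K\gamma(F_K)\\
&\le2\gamma(E)+8\Bigl(\sum_{1\le j<K}P(D_j)+P(F_K)\Bigr)\le2\gamma(E)+8P(E)+\frac{S_K}2 .
\end{align*}
Hence $S_K\le4\gamma(E)+16P(E)$ for every $K$.
\end{proof}

Next we replace the sets $F_k$ by functions with a controlled gradient.

\begin{corollary}\label{cor:potentials}
In Proposition \ref{prop:erosion}, suppose that $\gamma(E)>0$. Then there are lower semicontinuous functions $g_k^E\ge0$ in $W^{1,1}$ such that $R_{t_k}g^E_k\ge1$ at every point of $F_k\setminus F_{k+1}$, and
$$
\sum_{k=0}^\infty\bigl(2^k\|g^E_k\|_1+\|\nabla g^E_k\|_1\bigr)\le C\|\one_E\|_{BV}.
$$
\end{corollary}

\begin{proof}
Choose open sets $O_k\supset F_k$ with $\sum2^k\gamma(O_k)\le17\|\one_E\|_{BV}$. Put $v_k=T_{t_k}\one_{O_k}$ and $g^E_k=e\,\varepsilon^{-2}v_k^2$. On $F_k\setminus F_{k+1}$, Jensen's inequality gives
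$$
R_{t_k}g^E_k\ge\varepsilon^{-2}B_{t_k}(v_k^2)\ge\varepsilon^{-2}(B_{t_k}v_k)^2\ge\varepsilon^{-2}(A_{t_k}\one_{F_k})^2\ge1 .
$$
Moreover, $v_k^2\le v_k$, and $|\nabla(v_k^2)|\le2^kv_k$ by Lemma \ref{lma:semigroup}(1). Since $\|v_k\|_1=\gamma(O_k)$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boxing}]
\textit{Part (1).} For $j\in\mathbb Z$ choose $s_j\in(2^{j-1},2^j)$ such that $E_j=\{|u|>s_j\}$ satisfies
$$
2^{j-1}\|\one_{E_j}\|_{BV}\le\int_{2^{j-1}}^{2^j}\|\one_{\{|u|>s\}}\|_{BV}\,ds .
$$
Then $|u|\le\sum_j2^{j+1}\one_{E_j}$, and $\sum_j2^{j+1}\|\one_{E_j}\|_{BV}\le4\|u\|_{BV}$ by the coarea formula. In Proposition \ref{prop:erosion} the set $\bigcap_kF_k$ is null. Hence $\one_{E_j}\le\sum_kR_{t_k}g_k^{E_j}$ a.e.\ whenever $\gamma(E_j)>0$. It remains to put $g_k=\sum_j2^{j+1}g_k^{E_j}$, where the sum runs over these $j$.

\smallskip
\textit{Part (2).} The function $\Pi=\sum_kR_{t_k}g_k$ is lower semicontinuous and $\|\Pi\|_{1,1}\le C\|u\|_{BV}$. Consequently,
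\begin{equation}\label{eq:Pi}
\Capa(\{\Pi>\lambda\})\le C\lambda^{-1}\|u\|_{BV}.
\end{equation}
Since $|u|\le\Pi$ a.e., the remark after Lemma \ref{lma:cap} shows that, outside a set of capacity zero, $R_t|u|\le R_t\Pi$ for all $t\le1$. Put $\Pi_m=\sum_{k\ge m}R_{t_k}g_k$. For $t_{m+1}<t\le t_m$, the inequalities \eqref{eq:res} give
$$
R_t\Pi\le4R_{t_m}\Pi\le\frac{16}3\sum_{k<m}R_{t_k}g_k+4R_{t_m}\Pi_m .
$$
Thus $Mu\le6\Pi+4\sup_mR_{t_m}\Pi_m$ q.e. By Lemma \ref{lma:cap}(3),
$$
\sum_{m=0}^\infty\Capa(\{R_{t_m}\Pi_m>\lambda\})\le\frac3\lambda\sum_{m=0}^\infty2^m\sum_{k\ge m}\|g_k\|_1\le\frac6\lambda\sum_{k=0}^\infty2^k\|g_k\|_1 .
$$
Together with \eqref{eq:Pi} and part (1), this proves (2).

\smallskip
\textit{Part (3).} If $\gamma(E)=0$, the claim follows from Lemma \ref{lma:cap}(2). Otherwise put $\Pi=\sum_kR_{t_k}g^E_k$, which satisfies \eqref{eq:Pi} with $u=\one_E$. At every point we have $\one_E\le\sum_{k<m}R_{t_k}g^E_k+\one_{F_m}$. By \eqref{eq:res},
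$$
T_t\one_E\le e\,\Pi+T_t\one_{F_m}\qquad\text{for } t_{m+1}\le t\le t_m .
$$
We apply \eqref{eq:Pi} to the first term and Lemma \ref{lma:cap}(2) to the second. The resulting sum $\sum_m2^m\gamma(F_m)$ is bounded by Proposition \ref{prop:erosion}.
\end{proof}

\section{Densities of sets of finite perimeter}\label{sec:density}

For $r\in[1,2]$ define $\Lambda_r(p)=\Phi(r\Phi^{-1}(p))$ on $[0,1]$. This map is increasing and $2$-Lipschitz, and it fixes $0$, $\frac12$ and $1$. For Borel $f:X\to[0,1]$ put
$$
\delta_k[f]=\sup_{t_{k+1}\le t\le t_k}\bigl|T_tf-\Lambda_{\sqrt{t_k/t}}(T_{t_k}f)\bigr|.
$$
The analogous quantity for the Euclidean heat flow vanishes when $f$ is the indicator of a half-space.

\begin{proposition}\label{prop:summable}
If $P(E)<\infty$ and $\lambda>0$, then
$$
\sum_{k=0}^\infty\Capa(\{\delta_k[\one_E]>\lambda\})\le C\lambda^{-3}P(E).
$$
\end{proposition}

The proof rests on an integral estimate for smooth functions. Write $h(p)=\Phi^{-1}(p)I(p)$, and note that $h'(p)=1-\Phi^{-1}(p)^2\le1$.

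\begin{lemma}\label{lma:carleson}
Let $f\in\Cyl$ take values in a compact subset of $(0,1)$. Put $v=T_tf$ and $\xi_t=\partial_tv+h(v)/(2t)$. Then, for $0<s<1$,
$$
\int_s^1t^{1/2}\|\xi_t\|_2^2\,dt\le2s^{-1/2}\int I(T_sf)\,d\gamma .
$$
\end{lemma}

\begin{proof}
We may work on $\R^n$ with the standard Gaussian measure. There $\partial_tv=Lv$ with $L=\Delta-x\cdot\nabla$, and all spatial derivatives of $v$ are bounded. We omit $d\gamma$ from the integrals and put
$$
z=\Phi^{-1}(v),\qquad\phi=\varphi(z)=I(v),\qquad\omega=\frac1{2t}-|\nabla z|^2 .
$$
By Lemma \ref{lma:semigroup}(1) we have $\omega\ge0$. For smooth $\Psi$ on $(0,1)$, integration by parts gives
\begin{equation}\label{eq:Psi}
\frac d{dt}\int\Psi(v)=-\int\Psi''(v)\,\phi^2\Bigl(\frac1{2t}-\omega\Bigr).
\end{equation}
Consider the functions of time
$$
J=\int\phi,\qquad a=\int v(1-v),\qquad b=\int\phi^2,\qquad q=\int z^2\phi^2 .
$$
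Since $I'(v)=-z$ and $II''=-1$, formula \eqref{eq:Psi} yields
\begin{gather}
(t^{-1/2}J)'=-t^{-1/2}\int\phi\,\omega,\label{eq:J}\\
a'=\frac bt-2\int\phi^2\omega,\qquad b'=\frac{b-q}t+2\int(z^2-1)\phi^2\omega .\label{eq:ab}
\end{gather}
We also have
$$
a'=2\int|\nabla v|^2\ge0,\qquad a''=-4\int(Lv)^2,\qquad b'=-2\int z\phi\,Lv .
$$
Expanding the square of $\xi_t=Lv+z\phi/(2t)$ and eliminating $q$ by \eqref{eq:ab}, we obtain
$$
\|\xi_t\|_2^2=-\frac{a''}4-\frac{b'}{2t}+\frac q{4t^2}
=-\frac{a''}4-\frac{3b'}{4t}+\frac b{4t^2}+\frac1{2t}\int(z^2-1)\phi^2\omega .
$$
Now define $Z=\frac14t^{1/2}a'+\frac34t^{-1/2}b$. The first identity in \eqref{eq:ab} shows that $0\le Z\le t^{-1/2}b\le t^{-1/2}J$, and that
$$
Z'=t^{1/2}\Bigl(\frac{a''}4+\frac{3b'}{4t}-\frac b{4t^2}\Bigr)-\frac14t^{-1/2}\int\phi^2\omega .
$$
We add the last two displays, the first multiplied by $t^{1/2}$. Since $z^2\varphi(z)\le1$, the identity \eqref{eq:J} gives
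$$
t^{1/2}\|\xi_t\|_2^2+Z'=t^{-1/2}\int\Bigl(\frac{z^2}2-\frac34\Bigr)\phi^2\omega\le-(t^{-1/2}J)'.
$$
Integration over $[s,1]$ bounds the integral in the statement by $Z(s)+s^{-1/2}J(s)\le2s^{-1/2}J(s)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:summable}]
First let $f$ be as in Lemma \ref{lma:carleson}, and fix $x$ and $k$. The function $y(t)=\Lambda_{\sqrt{t_k/t}}(T_{t_k}f(x))$ solves $y'=-h(y)/(2t)$. Put $d(t)=|T_tf(x)-y(t)|$, so that $d(t_k)=0$. As $h'\le1$, we have
$$
-d'\le\frac d{2t}+|\xi_t(x)|,\qquad\text{that is,}\qquad-(t^{1/2}d)'\le t^{1/2}|\xi_t(x)|
$$
for a.e.\ $t\in[t_{k+1},t_k]$. It follows that $\delta_k[f]\le2\int_{t_{k+1}}^{t_k}|\xi_t|\,dt$. By the Cauchy--Schwarz inequality,
$$
2^k\|\delta_k[f]\|_2^2\le8\int_{t_{k+1}}^{t_k}t^{1/2}\|\xi_t\|_2^2\,dt .
$$
The function $\delta_k[f]$ is lower semicontinuous, takes values in $[0,1]$, and is $H$-Lipschitz with constant $2^{k+1}$. We combine Lemma \ref{lma:cap}(1), Lemma \ref{lma:carleson} with $s=t_K$, and Lemma \ref{lma:semigroup}(2) to obtain
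\begin{equation}\label{eq:smoothsum}
\sum_{k<K}\Capa(\{\delta_k[f]>\lambda/2\})\le C\lambda^{-3}\Bigl(2^K\int I(f)\,d\gamma+\|\nabla f\|_1\Bigr).
\end{equation}

Now let $f_n$ be a recovery sequence for $\one_E$ whose terms are as in Lemma \ref{lma:carleson}. At every point,
$$
\delta_k[\one_E]\le\delta_k[f_n]+3\sup_{t_{k+1}\le t\le t_k}T_t|\one_E-f_n| .
$$
By Lemma \ref{lma:cap}(2), the set where the last term exceeds $\lambda/2$ has capacity tending to zero as $n\to\infty$. Moreover, $\int I(f_n)\,d\gamma\to0$ and $\|\nabla f_n\|_1\to P(E)$. The claim follows from \eqref{eq:smoothsum} by letting first $n\to\infty$ and then $K\to\infty$.
\end{proof}

\begin{corollary}\label{cor:three}
If $P(E)<\infty$, then for quasi-every $x$ the limit $\lim_{t\to0}T_t\one_E(x)$ exists and belongs to $\{0,\frac12,1\}$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:summable} and countable subadditivity, $\delta_k[\one_E](x)\to0$ for quasi-every $x$. Fix such a point and put $p_k=T_{t_k}\one_E(x)$. Then $p_{k+1}-\Lambda_2(p_k)\to0$.

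Suppose that $p_k$ does not tend to $\frac12$. Since $\Lambda_2(1-p)=1-\Lambda_2(p)$, we may assume that $p_k\ge\alpha$ infinitely often for some $\alpha\in(\frac12,1)$. Let $\beta\in(\alpha,1)$, and let $\kappa>0$ be the minimum of $\Lambda_2(p)-p$ on $[\alpha,\beta]$. For all large $k$ we have $p_{k+1}\ge\Lambda_2(p_k)-\kappa/2$. For these $k$, the condition $p_k\in[\alpha,\beta]$ implies $p_{k+1}\ge p_k+\kappa/2$, and $p_k\ge\beta$ implies $p_{k+1}\ge\beta$. Hence $p_k\ge\beta$ eventually. As $\beta$ was arbitrary, $p_k\to1$.

In all cases $p_k$ converges to some $\theta\in\{0,\frac12,1\}$. For $t_{k+1}\le t\le t_k$ we then have $|T_t\one_E(x)-\theta|\le\delta_k[\one_E](x)+2|p_k-\theta|$, and the right-hand side tends to zero.
\end{proof}

\section{Proof of Theorem \ref{thm:BV}, Theorem \ref{thm:Sobolev} and Corollary \ref{cor:sets}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:BV}(1) and (2)]
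By the coarea formula, there is a countable dense set $S\subset\R$ such that $P(\{u>s\})<\infty$ for all $s\in S$, and $\|(|u|-n)_+\|_{BV}\to0$ as $n\to\infty$. Corollary \ref{cor:three} and Theorem \ref{thm:boxing}(2) therefore provide a Borel set $N$ of capacity zero such that, for every $x\notin N$:
\begin{itemize}
\item the limit $\theta(s)=\lim_{t\to0}T_t\one_{\{u>s\}}(x)\in\{0,\frac12,1\}$ exists for all $s\in S$;
\item $Mu(x)<\infty$, and $M\bigl((|u|-n)_+\bigr)(x)$ decreases to $0$ as $n\to\infty$.
\end{itemize}
Fix $x\notin N$. The function $\theta$ is nonincreasing on $S$. By dominated convergence, $\theta(s)$ is also the limit of $R_t\one_{\{u>s\}}(x)$. Hence $\theta(s)\le Mu(x)/s$ for $s>0$, and $1-\theta(s)\le Mu(x)/|s|$ for $s<0$. It follows that
$$
u^-(x)=\sup\{s\in S:\theta(s)=1\},\qquad u^+(x)=\inf\{s\in S:\theta(s)=0\}
$$
are finite and that $u^-(x)\le u^+(x)$. Moreover, $\theta=1$ to the left of $u^-(x)$, $\theta=0$ to the right of $u^+(x)$, and $\theta=\frac12$ in between. Convergence of distribution functions on a dense set implies weak convergence, which proves (1).

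For bounded $F$, part (2) follows from (1) by dominated convergence. If $F$ has at most linear growth, let $F_n$ be the composition of $F$ with the truncation to $[-2n,2n]$. Then $|F(s)-F_n(s)|\le c(|s|-n)_+$ for $n\ge1$, with $c$ depending only on $F$. So $R_t(F\circ u)(x)$ and $R_t(F_n\circ u)(x)$ differ by at most $c\,M((|u|-n)_+)(x)$, uniformly in $t\le1$. Letting $n\to\infty$ proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BV}(3)]
Let $U\supset A$ be open, and put $\rho(x)=\min\{1,\operatorname{dist}(x,X\setminus U)\}$. Choose a Lipschitz function $\zeta:[0,\infty)\to[0,1]$ which equals $1$ on $[\frac12,2]$ and vanishes outside $(\frac14,4)$. The functions $\chi_m=\zeta(2^m\rho)$, $m\ge0$, are Lipschitz and satisfy $\sum_m\chi_m\le4\cdot\one_U$. Every point of $U$ has a neighborhood on which some $\chi_m$ equals $1$.

Let $f_n$ be a recovery sequence for $u$. Since $\chi_m(f_j-f_n)\to\chi_m(u-f_n)$ in $L^1(\gamma)$ as $j\to\infty$, lower semicontinuity and \eqref{eq:weak} give
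$$
V(\chi_m(u-f_n))\le\int\chi_m\,d|Du|+\int\chi_m|\nabla f_n|\,d\gamma+\|\nabla\chi_m\|_\infty\|u-f_n\|_1 .
$$
Fix $\delta>0$. Using \eqref{eq:weak} once more, we can choose $n(m)$ such that $r_m=\chi_m(u-f_{n(m)})$ satisfies
$$
\|r_m\|_{BV}\le2\int\chi_m\,d|Du|+2^{-m}\delta .
$$

Let $x\in U\setminus N$, choose $m$ such that $\chi_m=1$ near $x$, and put $c=f_{n(m)}(x)$. The Mehler kernel at $x$ converges weakly to the point mass at $x$, and $f_{n(m)}$ is continuous. Hence, for each $K>0$, the difference between $T_t(|r_m|\wedge K)(x)$ and $T_t(|u-c|\wedge K)(x)$ tends to zero. Taking $K$ large and using (1), we find
$$
Mr_m(x)\ge\tfrac12|u^+(x)-c|+\tfrac12|u^-(x)-c|\ge\tfrac12\bigl(u^+(x)-u^-(x)\bigr).
$$
The set in (3) is thus contained in $\bigcup_m\{Mr_m>\lambda/2\}$. By Theorem \ref{thm:boxing}(2), its capacity is at most $C\lambda^{-1}(|Du|(U)+\delta)$. Outer regularity of $|Du|$ completes the proof.
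\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Sobolev}]
Choose $f_n\in\Cyl$ with $\|u-f_n\|_{1,1}\le4^{-n}$. By Theorem \ref{thm:boxing}(2), there are open sets
$$
\Omega_j\supset N\cup\bigcup_{n\ge j}\{M(u-f_n)>2^{-n}\}\qquad\text{with}\qquad\Capa(\Omega_j)\le C2^{-j}.
$$
Let $x\notin\Omega_j$ and $n\ge j$. Since $f_n$ is bounded and continuous, Theorem \ref{thm:BV}(2) gives
$$
\tfrac12|u^+(x)-f_n(x)|+\tfrac12|u^-(x)-f_n(x)|=\lim_{t\to0}R_t|u-f_n|(x)\le2^{-n}.
$$
Therefore $u^+=u^-=\lim_nf_n$ on $X\setminus\Omega_j$, and the convergence is uniform there. This proves the continuity statement and shows that $u^+=u^-$ q.e. Since $f_n\to u$ a.e., we also have $\tilde u=u$ a.e. The Lebesgue point property is Theorem \ref{thm:BV}(2) with $F(s)=|s-\tilde u(x)|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sets}]
The first assertion is Corollary \ref{cor:three}. By Lemma \ref{lma:slices}, the limit of $T_t\one_E$ exists $|D\one_E|$-a.e., and by \eqref{eq:AF} it equals $\frac12$ there. For $u=\one_E$ we have $u^+-u^-=1$ on $E^{1/2}\setminus N$. Theorem \ref{thm:BV}(3) therefore gives $\Capa(A)\le C|D\one_E|(A)$ for every Borel set $A\subset E^{1/2}$. Conversely, $\Capa(A)=0$ implies $|D\one_E|(A)=0$ by Lemma \ref{lma:slices}.
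\end{proof}

\end{document}
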